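\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\As}{\mathfrak{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\cube}{\overline{\Omega}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Yext}{Yext}
\DeclareMathOperator{\Conc}{Conc}
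\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Higher extensions and bivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semi-abelian category, higher extension, non-abelian cohomology, $C^*$-algebra, E-theory, KK-theory}
\subjclass[2020]{18G50, 18G15, 18E13, 19K35, 46L80, 55Q40}

\begin{abstract}
We classify higher extensions in the semi-abelian category of separable $C^*$-algebras, where no non-zero object is abelian. For $n\geq 2$, both the $n$-fold extensions of $A$ by $B$ and the Yoneda extensions of length $n$, taken up to zigzags of morphisms, correspond to concordance classes of homomorphisms from $S^{n-1}A$ to the corona algebra of $B$. If $B$ is the algebra $\K$ of compact operators, or absorbs $\Oinf\otimes\K$, they form the Connes--Higson group $\E^n(A,B)$, and the semisplit $n$-fold extensions form Kasparov's group $\KK^n(A,B)$. Commutative coefficients give the homotopy groups of spheres.
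\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article identifies the K-theory of $C^*$-algebras as a case of semi-abelian cohomology. We take from homological algebra the definition of a higher extension, and of an equivalence between two of them, and apply it to $C^*$-algebras as it stands. From degree two on, and for suitably stabilised coefficients, the result is the bivariant K-theory of Connes and Higson.

The definition involves no homotopy, no unitary equivalence and no direct sum. Nevertheless the sets which it produces are homotopy invariant abelian groups, and they satisfy Bott periodicity. For commutative coefficients the same definition produces the homotopy groups of spheres.

\subsection*{Higher extensions and cohomology}
In a semi-abelian category, an \defn{$n$-fold extension of $A$ by $B$} is an $n$-dimensional commutative diagram of shape $3\times\cdots\times3$, made of short exact sequences, with $B$ in its initial corner and $A$ in its terminal corner. The object $B$ is its \defn{direction}. Two such extensions are \defn{equivalent} if they are joined by a zigzag of morphisms, each of which is the identity on $A$ and on~$B$. We write $\Ext^n(A,B)$ for the set of equivalence classes. Doing the same with exact sequences
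\begin{equation}\label{Yoneda}
0\to B\to X_1\to\cdots\to X_n\to A\to0
\end{equation}
gives a set $\Yext^n(A,B)$. In an abelian category this is Yoneda's group~\cite{Yoneda}.

Building on the Galois theory of~\cite{EGVdL}, Rodelo and Van der Linden~\cite{RVdL} proved that for an abelian object $B$ the classes of \emph{central} $n$-fold extensions form the cohomology group $\mathrm{H}^{n+1}(A,B)$, provided that the category has enough projectives and satisfies a commutator condition. They left open whether this approach leads to a theory with non-abelian coefficients. They also observed that their cohomology vanishes in categories without non-zero abelian objects. Double extensions with an arbitrary direction appear in~\cite{MVdLJ}, where their classes are shown to form a small set in any semi-abelian variety.

The category of $C^*$-algebras is a natural test for both points. It is semi-abelian~\cite{GR} and its only abelian object is zero. It also has a highly developed homological theory of its own, which a general theory of extensions ought to recover.

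\subsection*{Extensions and K-theory}
That theory grew out of extensions of length one. By a result of Busby~\cite{Busby}, $\Ext^1(A,B)$ is the set of all homomorphisms from $A$ to the corona algebra $Q(B)=M(B)/B$. Brown, Douglas and Fillmore~\cite{BDF} and Kasparov~\cite{Kasparov} divide this set by unitary equivalence and by addition of split extensions. Even then the result need not be a group~\cite{Anderson}; its invertible elements form $\KK^1(A,B)$.

E-theory is the variant of KK-theory which is exact on all short exact sequences. The two agree when $A$ is nuclear. It has been constructed by formally inverting morphisms~\cite{Higson-Fractions,Bunke}, and through homotopy classes of asymptotic morphisms~\cite{CH}. Manuilov and Thomsen~\cite{MT} obtained it from the extensions of a suspension, modulo unitary equivalence and addition of asymptotically split extensions.

Longer extensions were related to Kasparov's groups by Zekri~\cite{Zekri1,Zekri2}, and Cuntz~\cite{Cuntz} based a general construction of bivariant theories on their classifying maps. These articles, together with~\cite{MT}, are the closest to ours. As far as we know, earlier descriptions by longer extensions build homotopy into the equivalence relation. Here we use Yoneda's relation alone.

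\subsection*{Concordance}
From now on $A$ and $B$ are separable $C^*$-algebras, and $S^dA$ stands for $C_0((0,1)^d,A)$. Call two homomorphisms $S^dA\to Q(B)$ \emph{concordant} if they are joined by a finite chain in which any two neighbours coincide on $C_0(U,A)$ for some non-empty open set $U$. Our first result (Theorems~\ref{Theorem-Classification} and~\ref{Theorem-Yoneda}) extends Busby's classification to all degrees. For all $A$ and $B$, and all $n\geq2$, there are bijections
\[
\{\text{homomorphisms }S^{n-1}A\to Q(B)\}/\text{concordance}\;\cong\;\Ext^n(A,B)\;\cong\;\Yext^n(A,B).
\]
In particular, a $3^n$-diagram of $C^*$-algebras is determined up to equivalence by a single exact sequence running through it.

The suspension is not visible in the definition of $\Ext^n$. It comes from the following geometry. Modulo its direction, an $n$-fold extension is an algebra with $n$ ideals whose product is zero. Inside the corona algebra these ideals can be separated by $n-1$ commuting positive contractions, which serve as coordinates on a cube.

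\subsection*{The main theorem}
Let $\K$ be the algebra of compact operators and $\Oinf$ the Cuntz algebra on countably many generators. We call $B$ \defn{ample} if $B\cong\K$ or $B\cong B\otimes\Oinf\otimes\K$. Theorem~\ref{Main-Theorem} states that for ample $B$, every $A$ and every $n\geq2$,
\[
\Ext^n(A,B)\cong\Yext^n(A,B)\cong\E^n(A,B).
\]
Splicing of exact sequences corresponds to the composition product. Every $B$ is E-equivalent to $B\otimes\Oinf\otimes\K$, so all E-theory groups arise in this way. Among them are the K-theory of every separable $C^*$-algebra and the K-homology of every compact metrisable space. Extensions with a completely positive section give $\KK^n(A,B)$ instead (Theorem~\ref{Theorem-KK}).

For a stable $B$ which is not ample we prove slightly less. The map from $\Ext^n(A,B)$ to $\E^n(A,B)$ is onto, and it identifies exactly those classes which become equal when $B$ is enlarged to $M_2(B)$. We do not know whether this enlargement is ever needed.

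\subsection*{Homotopy groups of spheres}
Without stability the theory departs from K-theory. For $n\geq3$ and $q\geq1$, Corollary~\ref{Corollary-Spheres} gives
\[
\Ext^n(\CC,C_0(\RR^{q+1}))\cong\Yext^n(\CC,C_0(\RR^{q+1}))\cong\pi_q(\mathbb{S}^{n-1}).
\]
These extensions are central, in the sense of categorical Galois theory, with respect to the subcategory of commutative algebras.

\subsection*{Structure of the text}
Section~\ref{Section-Preliminaries} fixes notation and states the results which we borrow: three properties of corona algebras and the theorem of Manuilov and Thomsen. Section~\ref{Section-Concordance} introduces concordance. Section~\ref{Section-Geometry} classifies $n$-fold extensions, and Section~\ref{Section-Yoneda} compares them with exact sequences. Section~\ref{Section-Commutative} treats commutative directions. Section~\ref{Section-Stable} shows that for ample $B$ the relations usually imposed on extensions are consequences of concordance. The main theorem follows in Section~\ref{Section-Main}.

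\section{Preliminaries}\label{Section-Preliminaries}

\subsection{The category of $C^*$-algebras}
A homomorphism is a $*$-homomorphism, not necessarily unital. Ideals are closed and two-sided. All algebras which occur in an extension are separable. We recall that the product of two ideals is their intersection, that their sum is closed, and that the lattice of ideals is distributive. Our general reference is~\cite{Blackadar}.

Throughout, $n\geq2$ and $d=n-1$. We write $Q=M(B)/B$ for the corona algebra of $B$ and $q\colon M(B)\to Q$ for the quotient map.

\subsection{Higher extensions}\label{Higher-Extensions}
Following~\cite{RVdL}, an $n$-fold extension of $A$ by $B$ is a commutative diagram $(X_e)$, indexed by $e=(e_0,\dots,e_d)\in\{0,1,2\}^n$, in which $X_{2,\dots,2}=B$ and $X_{0,\dots,0}=A$, and in which we find a short exact sequence whenever one index runs through $2$, $1$, $0$.

Put $X=X_{1,\dots,1}$, and let $J_i\subseteq X$ be the entry where $e_i=2$ and all other indices are $1$. The entries with $e\in\{1,2\}^n$ are the intersections of the $J_i$, and the other entries are obtained from these by taking cokernels. Hence
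\begin{equation}\label{Entries}
X_e=N/(N\cap M),\qquad\text{where}\quad N=\bigcap_{e_i=2}J_i,\quad M=\sum_{e_i=0}J_i.
\end{equation}
Conversely, any $n$ ideals of an algebra $X$ define a diagram of short exact sequences by~\eqref{Entries}, because $N\cap(M+J_i)=N\cap M+N\cap J_i$. So an $n$-fold extension of $A$ by $B$ amounts to an algebra $X$ with ideals $J_0,\dots,J_d$ and identifications $\bigcap_iJ_i=B$ and $X/\sum_iJ_i=A$.

\subsection{Yoneda extensions}
A \defn{Yoneda extension} of length $n$ is an exact sequence~\eqref{Yoneda}. It is the splice of short exact sequences
\[
0\to R_{k-1}\to X_k\to R_k\to0\qquad(1\leq k\leq n)
\]
with $R_0=B$ and $R_n=A$. Every $n$-fold extension $\cE$ contains such a sequence, its \defn{staircase} $\st\cE$. Here $R_k$ is the entry $X_{0,\dots,0,2,\dots,2}$ with $k$ zeros. Taking staircases is functorial, so it induces a map $\st\colon\Ext^n(A,B)\to\Yext^n(A,B)$.

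\subsection{The Busby invariant}\label{Busby}
A short exact sequence $0\to B\to X\to Y\to0$ is the pullback of $q$ along a unique homomorphism $\tau\colon Y\to Q$, its Busby invariant~\cite{Busby}. Morphisms of such sequences which are the identity on $B$ correspond to homomorphisms $Y\to Y'$ over $Q$.

We apply this to $Y=X/B$ and $I_i=J_i/B$. From now on an $n$-fold extension of $A$ by $B$ is a triple $\cE=(Y,(I_i),\tau)$, where
\begin{enumerate}
\item $Y$ is an algebra with a surjection $y\mapsto\overline y$ onto $A$;
\item $I_0,\dots,I_d$ are ideals of $Y$ whose intersection is zero and whose sum is the kernel of this surjection;
\item $\tau\colon Y\to Q$ is a homomorphism.
\end{enumerate}
A morphism is a homomorphism $Y\to Y'$ which sends each $I_i$ into $I'_i$ and commutes with the maps to $A$ and to $Q$.

\subsection{Corona algebras}
For a $C^*$-algebra $R$ put
\[
\As R=C_b([1,\infty),R)/C_0([1,\infty),R).
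\]
The functor $\As$ is exact~\cite[Chapter~2]{GHT}, and the constant functions embed $R$ in $\As R$. We call a subalgebra $R$ of a separable algebra $R'$ an \defn{asymptotic retract} if this embedding extends to a homomorphism $R'\to\As R$. We need the following properties of $Q$.
\begin{enumerate}
\item[(Q1)] Let $P\subseteq Q$ be a separable subalgebra, and let $K$ and $L$ be ideals of $P$ with $KL=0$. Then some $u\in Q$ with $0\leq u\leq1$ commutes with $P$ and satisfies $(1-u)K=0$ and $uL=0$.
\item[(Q2)] If $R\subseteq R'$ is an asymptotic retract, then every homomorphism $R\to Q$ extends to $R'$.
\item[(Q3)] If $B\cong B\otimes\Oinf\otimes\K$, then for every separable subalgebra $P\subseteq Q$ there are two isometries in $Q$ which have orthogonal ranges and commute with $P$.
\end{enumerate}
The first is Kasparov's technical theorem~\cite{Kasparov,Higson-Technical}. The second is a result of Phillips and Weaver~\cite[Proposition~1.4]{PW}, based on a construction of Manuilov and Thomsen. The third is a special case of a theorem of Farah and Szab\'o~\cite{FS}, which provides a unital copy of $\Oinf$ in the commutant of $P$.

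\subsection{E-theory}\label{E-theory}
We write $\E^n(A,B)=\E(S^nA,B)$; see~\cite{CH,GHT,Blackadar}. A short exact sequence $0\to R\to C\to A\to0$ has a Connes--Higson class $\partial\in\E(SA,R)$. This class is natural with respect to morphisms of short exact sequences, and it is invertible if $C$ is contractible. The class of a Yoneda extension is the product
\[
\delta=\partial_1\circ S\partial_2\circ\cdots\circ S^{n-1}\partial_n\in\E^n(A,B)
\]
of the classes of its pieces. By naturality this defines a map
\[
\delta\colon\Yext^n(A,B)\to\E^n(A,B),
\]
which by construction turns splicing into composition.

Suppose that $B$ is \defn{stable}, that is, $B\cong B\otimes\K$. Fix isometries $V_1$, $V_2\in M(B)$ with $V_1V_1^*+V_2V_2^*=1$. We use the same letter for a multiplier and for its image in~$Q$. The sum of two homomorphisms to $Q$ is $\psi\oplus\varphi=V_1\psi V_1^*+V_2\varphi V_2^*$.

A homomorphism $\lambda\colon SA\to Q$ is \defn{asymptotically split} if there is an asymptotic homomorphism $(\pi_s\colon SA\to M(B))_{s\geq1}$ with $q\pi_s=\lambda$ for all $s$. Thus each function $s\mapsto\pi_s(x)$ is bounded and continuous, and the failure of $\pi_s$ to preserve sums, scalar multiples, products and adjoints tends to zero pointwise.

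\begin{theorem}[Manuilov--Thomsen~\cite{MT}]\label{Theorem-MT}
Let $A$ and $B$ be separable and let $B$ be stable. For $\psi\colon SA\to Q$, let $\partial_\psi\in\E(S^2A,B)$ be the class of the extension with Busby invariant $\psi$. The map $\psi\mapsto\partial_\psi$ is additive and surjective. Moreover, $\partial_\psi=\partial_{\psi'}$ if and only if, for some asymptotically split $\lambda$, a unitary of $M(B)$ conjugates $\psi\oplus\lambda$ to $\psi'\oplus\lambda$.\qed
\end{theorem}

In~\cite{MT} the target is the group of homotopy classes of asymptotic homomorphisms from $S^2A$ to $B$. It equals $\E(S^2A,B)$ by~\cite{DL}.

\section{Concordance}\label{Section-Concordance}

We write $\Omega=(0,1)^d$ and $\cube=[0,1]^d$, so that $S^dA=C_0(\Omega,A)$. The one-point compactification $\Omega^+$ is a $d$-sphere, and it is a quotient of $\cube$. A \defn{box} is a product of non-empty intervals.

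\begin{definition}
Let $D$ be any $C^*$-algebra. Two homomorphisms $S^dA\to D$ \defn{agree over} an open set $U\subseteq\Omega$ if they coincide on $C_0(U,A)$. \defn{Concordance}, written~$\approx$, is the equivalence relation generated by agreement over some non-empty open set. We write $\Conc^d(A,D)$ for the set of concordance classes, and $\Conc^0(A,D)$ for the set of homomorphisms $A\to D$.
\end{definition}

The name and the picture come from geometric topology, where two families are concordant if both are restrictions of a third one; compare~\cite{MW}.

Singling out one coordinate writes $S^dA$ as $S(S^{d-1}A)$. Homomorphisms which are equal in $\Conc^1(S^{d-1}A,D)$ are then also equal in $\Conc^d(A,D)$.

An open embedding $\iota\colon\Omega\to\Omega$ induces an endomorphism $\iota_*$ of $S^dA$, which sends $f$ to $f\circ\iota^{-1}$ extended by zero. For an open box $U\subseteq\Omega$, we write $\iota_U$ for the endomorphism induced by the coordinatewise increasing affine bijection $\Omega\to U$.

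\begin{lemma}\label{Lemma-Reparametrisation}
For every homomorphism $\psi\colon S^dA\to D$ and every open box $U$ we have $\psi\iota_U\approx\psi$. Concordant homomorphisms are homotopic.
\end{lemma}
\begin{proof}
For the first claim we treat one coordinate at a time, so we may assume $d=1$. Let $\iota\colon(0,1)\to U$ be the increasing affine bijection, and choose $a$ with $0<a<\min(\frac12,\iota(\frac12))$. Let $\kappa$ be the increasing embedding which is the identity on $(0,a]$, equals $\iota$ on $[\frac12,1)$, and is affine in between. Then $\psi\kappa_*$ agrees with $\psi$ over $(0,a)$ and with $\psi\iota_U$ over $(\frac12,1)$.

If $\psi$ and $\psi'$ agree over a box $U$, then $\psi\iota_U=\psi'\iota_U$. Since $\iota_U$ is homotopic to the identity, the second claim follows.
\end{proof}

The next lemma will turn homotopies in a commutative algebra into concordances.

\begin{lemma}\label{Lemma-Interpolation}
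Let $T$ be a compact Hausdorff space and let $k\colon[0,1]\times T\to\Omega^+$ be continuous. There are continuous functions $\rho_0=0$, $\rho_1$, \dots, $\rho_m=1$ from $T$ to $[0,1]$, and non-empty open sets $U_1,\dots,U_m\subseteq\Omega$, such that $\rho_{l-1}(x)=\rho_l(x)$ whenever $k(\rho_{l-1}(x),x)$ or $k(\rho_l(x),x)$ lies in $U_l$.
\end{lemma}
\begin{proof}
Fix a metric on $\Omega^+$. Choose $a$, $b\in\Omega$ and $\varepsilon>0$ such that the closed $2\varepsilon$-balls around $a$ and $b$ are disjoint and contained in $\Omega$. Let $\sigma\colon\Omega^+\to[0,1]$ be continuous, equal to $0$ on the first ball and to $1$ on the second. Cut $[0,1]$ into finitely many intervals $[s,s']$ such that each set $k([s,s']\times\{x\})$ has diameter less than $\varepsilon$. Between the constant functions $s$ and $s'$ insert
\[
\rho(x)=s+(s'-s)\,\sigma(k(s,x)).
\]
If $k([s,s']\times\{x\})$ meets the open $\varepsilon$-ball around $a$, then $\rho(x)=s$. If it meets the open $\varepsilon$-ball around $b$, then $\rho(x)=s'$. So these two balls serve for the steps from $s$ to $\rho$ and from $\rho$ to $s'$.
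\end{proof}

\section{The geometry of higher extensions}\label{Section-Geometry}

We construct an $n$-fold extension from a homomorphism $S^dA\to Q$ by covering the cube with $n$ closed sets. We then show how to recover the homomorphism, up to concordance, from any equivalent extension.

\subsection{Standard extensions}\label{Standard}
Let $W=\prod_j[a_j,b_j]\subseteq\Omega$ be a closed box, possibly a point. The closed sets
\[
Z_0=\{t\in\cube\mid t_j\geq a_j\text{ for all }j\},\qquad Z_j=\{t\in\cube\mid t_j\leq b_j\}\quad(1\leq j\leq d)
\]
cover $\cube$, and their intersection is $W$. Given $\psi\colon S^dA\to Q$, put
\[
Y=\{f\in S^dA\mid f\text{ is constant on }W\},\qquad I_i=C_0(\Omega\setminus Z_i,A),\qquad\tau=\psi|_Y,
\]
and let $\overline f$ be the value of $f$ on $W$. This is an $n$-fold extension $\cE_W(\psi)$ of $A$ by $B$. When $W$ is the centre $o=(\frac12,\dots,\frac12)$ we write $\cE(\psi)$.

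\begin{lemma}\label{Lemma-Locality}
The class of $\cE_W(\psi)$ in $\Ext^n(A,B)$ is independent of $W$, and it depends only on the concordance class of $\psi$.
\end{lemma}
\begin{proof}
If $W\subseteq W'$, then each $Z_i$ is contained in $Z_i'$, so inclusion is a morphism $\cE_{W'}(\psi)\to\cE_W(\psi)$. Any two closed boxes in $\Omega$ lie in a third one. This proves the first claim.

Suppose that $\psi$ and $\psi'$ agree over $U$, and let $W$ be a point of $U$. The algebra $C_0(U,A)$, with the ideals $C_0(U\setminus Z_i,A)$ and the common restriction of $\psi$ and $\psi'$, is an $n$-fold extension. It maps to both $\cE_W(\psi)$ and $\cE_W(\psi')$.
\end{proof}

\subsection{Frames}\label{Frames}
Let $\cE=(Y,(I_i),\tau)$ be an $n$-fold extension and $P\subseteq Q$ a subalgebra which contains $\tau(Y)$. A \defn{frame} for $\cE$ in $M(P)$ is a tuple $u=(u_1,\dots,u_d)$ of positive contractions in $M(P)$ which commute with each other and with $\tau(Y)$, and satisfy
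\begin{equation}\label{Frame}
(1-u_j)\,\tau(I_j)=0\quad(1\leq j\leq d),\qquad u_1\cdots u_d\,\tau(I_0)=0.
\end{equation}
Mostly $P=Q=M(P)$. A frame defines a homomorphism
\[
\Theta_u\colon C(\cube,Y)\to P\colon g\otimes y\mapsto g(u)\tau(y).
\]
Consider the open subsets $O_0=\{t_1\cdots t_d>0\}$ and $O_j=\{t_j<1\}$ of $\cube$. The ideals $C_0(O_i)$ of $C(\cube)$ are generated by the functions $t_1\cdots t_d$ and $1-t_j$. So~\eqref{Frame} says that $\Theta_u$ vanishes on every $C_0(O_i,I_i)$. Since $\Omega=\bigcap_iO_i$, it vanishes on $C_0(\Omega,\sum_iI_i)$. Hence it induces a homomorphism
\[
\psi_u\colon S^dA\to Q\colon g\otimes\overline y\mapsto g(u)\tau(y).
\]

\begin{lemma}\label{Lemma-Frames-Exist}
Let $G\subseteq Q$ be a finite set of self-adjoint elements which commute with $\tau(Y)$. Then $\cE$ has a frame in $Q$ which commutes with $G$.
\end{lemma}
\begin{proof}
Put $L_j=I_0\cap I_{j+1}\cap\dots\cap I_d$, so that $L_0=0$ and $L_d=I_0$. We construct the $u_j$ successively, subject to the further condition $u_1\cdots u_j\tau(L_j)=0$.

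Given $u_1,\dots,u_{j-1}$, let $H$ be the unital $C^*$-algebra which they generate together with $G$. They are central in $H$, and $H$ commutes with $\tau(Y)$. In the separable algebra $P$ generated by $H$ and $\tau(Y)$, the closed linear spans
\[
K=\overline{H\,\tau(I_j)}\qquad\text{and}\qquad L=\overline{H\,u_1\cdots u_{j-1}\,\tau(L_j)}
\]
are therefore ideals. Their product is zero because $I_jL_j=L_{j-1}$. Now (Q1) provides~$u_j$.
\end{proof}

\begin{lemma}\label{Lemma-Frames-Compare}
Let $u$ and $u'$ be frames for $\cE$ in $M(P)$ which commute with each other. Then $\psi_u\approx\psi_{u'}$.
\end{lemma}
\begin{proof}
Write $C^*(1,u,u')=C(T)$ and put $w_j=u_ju'_j$. We view $u$ and $w$ as maps $T\to\cube$. For continuous $\rho\colon T\to[0,1]$ put $u_\rho=(1-\rho)u+\rho w$. This is a frame. Indeed, both $u_j$ and $w_j$ act as the identity on $\tau(I_j)$, and the $j$-th entry of $u_\rho$ is a multiple of $u_j$ in $C(T)$.

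Apply Lemma~\ref{Lemma-Interpolation} to the image in $\Omega^+$ of the homotopy $(1-s)u+sw$. For every $g\in C_0(U_l)$ the functions $g\circ u_{\rho_{l-1}}$ and $g\circ u_{\rho_l}$ on $T$ are equal. So the homomorphisms defined by these two frames agree over $U_l$. Hence $\psi_u\approx\psi_w$, and by symmetry $\psi_{u'}\approx\psi_w$.
\end{proof}

\begin{proposition}\label{Proposition-Cylinder}
If $u$ is a frame for $\cE$ in $Q$, then there are morphisms of $n$-fold extensions $\cE\to\cE'\leftarrow\cE(\psi_u)$.
\end{proposition}
\begin{proof}
Put
\[
Y'=C(\cube,Y)\Big/\sum_iC_0(O_i,I_i).
\]
Let $\tau'\colon Y'\to Q$ be induced by $\Theta_u$, and map $Y'$ onto $A$ by $F\mapsto\overline{F(o)}$. Take the sets $Z_i$ belonging to $W=\{o\}$, and note that $Z_i\subseteq O_i$. Let $I_i'$ be the image of $C_0(\cube\setminus Z_i,Y)$ in $Y'$.

The product of the $I_i'$ is zero, since the $Z_i$ cover $\cube$. Their sum is the image of the functions which vanish at $o$. This is the kernel of $Y'\to A$: if $F(o)\in\sum_iI_i$, then $F$ has the same image in $Y'$ as $F-g\otimes F(o)$, for any $g\in C_0(\Omega)$ with $g(o)=1$. Thus $\cE'=(Y',(I_i'),\tau')$ is an $n$-fold extension.

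The constant functions give a homomorphism $Y\to Y'$ over $A$ and over $Q$. It sends $I_i$ into $I_i'$. Indeed, if $g\in C_0(O_i)$ equals $1$ on $Z_i$, then $y\in I_i$ has the same image as $(1-g)\otimes y$. This is the morphism $\cE\to\cE'$.

The inclusion $C_0(\Omega,Y)\subseteq C(\cube,Y)$ induces a homomorphism $S^dA\to Y'$ over $A$. It sends $C_0(\Omega\setminus Z_i,A)$ into $I_i'$, and its composite with $\tau'$ is $\psi_u$. This is the morphism $\cE(\psi_u)\to\cE'$.
\end{proof}

\begin{theorem}\label{Theorem-Classification}
For all separable $C^*$-algebras $A$ and $B$ and all $n\geq2$, the assignment $\psi\mapsto\cE(\psi)$ induces a bijection
\[
\Conc^{n-1}(A,Q(B))\cong\Ext^n(A,B).
\]
\end{theorem}
\begin{proof}
The map is well defined by Lemma~\ref{Lemma-Locality}. It is surjective by Lemma~\ref{Lemma-Frames-Exist} and Proposition~\ref{Proposition-Cylinder}. We show that $\cE\mapsto\psi_u$ defines a left inverse.

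Given two frames for $\cE$ in $Q$, Lemma~\ref{Lemma-Frames-Exist} provides a third which commutes with both. By Lemma~\ref{Lemma-Frames-Compare}, the concordance class of $\psi_u$ is therefore independent of $u$. If $\cE\to\cE'$ is a morphism, then a frame for $\cE'$ is also a frame for $\cE$, with the same $\psi_u$. So the class of $\psi_u$ depends only on the equivalence class of $\cE$.

It remains to prove that $\psi_u\approx\psi$ when $u$ is a frame for $\cE(\psi)$ in $Q$. Take $W=[\frac14,\frac34]^d$. Through the morphism $\cE_W(\psi)\to\cE(\psi)$, the tuple $u$ is a frame for $\cE_W(\psi)$. Let $P$ be the closed linear span of $C^*(1,u)\psi(S^dA)$. The homomorphism $\psi\colon S^dA\to P$ is non-degenerate, so it extends to multiplier algebras. This gives a unital homomorphism $C(\cube)\to M(P)$ whose image commutes with $\psi(S^dA)$ and with the multipliers defined by the $u_j$.

Choose a continuous non-decreasing function $\chi$ on $[0,1]$ which is $0$ on $[0,\frac14]$, the identity on $[\frac13,\frac23]$, and $1$ on $[\frac34,1]$. Let $u_j'\in M(P)$ be the image of the function $\chi(t_j)$. Then $u'$ is a frame for $\cE_W(\psi)$ which commutes with $u$, so $\psi_u\approx\psi_{u'}$. For $g\in C_0(\Omega)$, the function $g'(t)=g(\chi(t_1),\dots,\chi(t_d))$ vanishes outside $W$. Hence $\psi_{u'}(g\otimes a)=\psi(g'\otimes a)$. If $g\in C_0((\frac13,\frac23)^d)$, then $g'=g$. So $\psi_{u'}$ and $\psi$ agree over this box.
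\end{proof}

\section{Cubes and exact sequences}\label{Section-Yoneda}

We prove that $\st\colon\Ext^n(A,B)\to\Yext^n(A,B)$ is a bijection.

\subsection{The staircase of a standard extension}\label{Standard-Staircase}
By the \defn{cone sequence} of an algebra $R$ we mean
\[
0\to C_0((\tfrac12,1),R)\to C_0([\tfrac12,1),R)\to R\to0.
\]
In the staircase of $\cE(\psi)$, formula~\eqref{Entries} gives, for $1\leq k\leq n$,
\[
R_k=C_0\bigl(\{t\in\Omega\mid t_j=\tfrac12\text{ for }j<k,\ t_j>\tfrac12\text{ for }j\geq k\},A\bigr).
\]
The first piece $0\to B\to X_1\to R_1\to0$ has as its Busby invariant the restriction of $\psi$ to $R_1=C_0((\frac12,1)^d,A)$. For $k\geq1$, the piece $0\to R_k\to X_{k+1}\to R_{k+1}\to0$ is the cone sequence of $R_{k+1}$, in the coordinate $t_k$.

\subsection{Mapping cones}\label{Mapping-Cones}
Given a short exact sequence $0\to R\to C\to A\to0$, with quotient map $c\mapsto\overline c$, put
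\[
C^\sharp=\{(c,f)\in C\oplus C([0,1],A)\mid f(0)=\overline c\}.
\]
Map $C^\sharp$ onto $A$ by $(c,f)\mapsto f(1)$, and let $R^\sharp$ be the kernel. It contains the ideals $R=R\oplus0$ and $SA=0\oplus SA$.

As observed by Connes and Higson~\cite{CH}, $R$ is an asymptotic retract of $R^\sharp$. We recall why. Let $(e_s)_{s\geq1}$ be a continuous approximate unit of $R$ which is quasicentral in~$C$. Then $g\otimes c\mapsto(g(1-e_s)c)_s$ defines a homomorphism $C_0([0,1),C)\to\As R$. For $r\in R$ it sends $g\otimes r$ to the constant $g(0)r$. So it factors through the quotient $C_0([0,1),C)/SR=R^\sharp$, and on $R$ it induces the constant embedding.

\begin{lemma}\label{Lemma-Push}
Let $R\subseteq R'$ be an asymptotic retract. Every Yoneda extension of $R$ by $B$, of length $m\geq1$, admits a chain map to a Yoneda extension of $R'$ by $B$ which is the identity on $B$ and the inclusion on $R$.
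\end{lemma}
\begin{proof}
For $m=1$ this is (Q2). For $m>1$, let $0\to K\to X\to R\to0$ be the last piece. Pull back $\As X\to\As R$ along $R'\to\As R$. The result is an extension of $R'$ by $\As K$ which contains $X$. In it, choose a separable subalgebra $X'$ which contains $X$ and maps onto $R'$. The kernel $K'$ of $X'\to R'$ satisfies $K\subseteq K'\subseteq\As K$, so $K$ is an asymptotic retract of $K'$. Apply the induction hypothesis to the first $m-1$ pieces, and splice the result with $0\to K'\to X'\to R'\to0$.
\end{proof}

\begin{proposition}\label{Proposition-Surjective}
Every Yoneda extension of length $n\geq2$ is equivalent to $\st\cE(\psi)$ for some $\psi\colon S^dA\to Q$.
\end{proposition}
\begin{proof}
Write it as the splice of an extension $\cG$ of length $n-1$ with a short exact sequence $0\to R\to C\to A\to0$. The maps $c\mapsto(c,\overline c)$ and $f\mapsto(0,f)$ give morphisms of short exact sequences over $A$,
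\[
(R\to C)\longrightarrow(R^\sharp\to C^\sharp)\longleftarrow(SA\to C_0((0,1],A)).
\]
Lemma~\ref{Lemma-Push} gives a chain map $\cG\to\cG'$ over $R\subseteq R^\sharp$. Pulling back gives a chain map $\cG''\to\cG'$ over $SA\subseteq R^\sharp$. After splicing, we see that the given extension is equivalent to one whose last piece is isomorphic to the cone sequence of $A$.

Repeat this with $\cG''$, and so on. We arrive at an extension whose last $d$ pieces are the cone sequences of~\ref{Standard-Staircase}. Its first piece has a Busby invariant $C_0((\frac12,1)^d,A)\to Q$, which we must extend to $S^dA$. For the cone sequence of any algebra $A'$, the inclusion $R\subseteq R^\sharp$ is isomorphic to $C_0((\frac12,1),A')\subseteq C_0((0,1),A')$. So (Q2) provides the extension, one coordinate at a time.
\end{proof}

\begin{proposition}\label{Proposition-Degree-Two}
The map $\st\colon\Ext^2(A,B)\to\Yext^2(A,B)$ is a bijection.
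\end{proposition}
\begin{proof}
A Yoneda extension $\cF$ of length two amounts to a surjection $C\to A$, with kernel $R$, and a homomorphism $\varphi\colon R\to Q$. In the staircase of $(Y,(I_0,I_1),\tau)$ we have $C=Y/I_0$, the ideal $R$ is the isomorphic image of $I_1$, and $\varphi$ corresponds to $\tau|_{I_1}$.

First, every $\cF$ is a staircase. Extend $\varphi$ to $\tau\colon R^\sharp\to Q$ by (Q2), and take $Y=R^\sharp$, $I_0=SA$ and $I_1=R$, with the surjection $(c,f)\mapsto\overline c$ onto $A$.

Second, every morphism $\cF_1\to\cF_2$ is the staircase of a morphism. It induces a homomorphism $R_1^\sharp\to R_2^\sharp$, and we may choose $\tau_1$ to be its composite with $\tau_2$.

Third, two double extensions $(Y,(I_i),\tau)$ and $(Y',(I_i'),\tau')$ with the same staircase $\cF$ are equivalent. Let $Y''\subseteq Q\oplus C$ be the algebra generated by the images of $Y$ and~$Y'$. The ideals $I_1$ and $I_1'$ have the same image $I_1''=\{(\varphi(r),r)\mid r\in R\}$, which is therefore an ideal of $Y''$. Let $I_0''$ be the kernel of the projection $Y''\to C$. Then $I_0''\cap I_1''=0$ and $Y''/(I_0''+I_1'')=C/R=A$. With the projection to $Q$, we obtain a double extension which receives morphisms from both given ones.

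Together these three facts show that $\st$ has a well-defined inverse.
\end{proof}

\subsection{Connecting maps}\label{Connecting}
By Theorem~\ref{Theorem-Classification} and Proposition~\ref{Proposition-Degree-Two}, every Yoneda extension $\cF$ of length two is equivalent to $\st\cE(\psi)$ for a homomorphism $\psi\colon SA\to Q$ which is unique up to concordance. We say that $\psi$ \defn{represents} $\cF$.

This is natural in $A$. Let $\cF_1\to\cF_2$ be a chain map which is the identity on $B$ and is $\alpha\colon A_1\to A_2$ at the other end. If $\psi$ represents $\cF_2$, then $\psi\circ S\alpha$ represents $\cF_1$. Indeed, the pullback functor $\alpha^*$ preserves equivalence, and there are morphisms $\cF_1\to\alpha^*\cF_2$ and $\st\cE(\psi\circ S\alpha)\to\alpha^*\st\cE(\psi)$.

Now let $0\to R\to C\to A\to0$ be exact, let $m\geq0$, and consider $\varphi\colon S^mR\to Q$. Together with $S^mC\to S^mA$, it defines a Yoneda extension of $S^mA$ of length two. This is represented by some $\psi\colon S^{m+1}A\to Q$, where we put the new coordinate last. Let $\beta(\varphi)\in\Conc^{m+1}(A,Q)$ be the class of $\psi$.

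If $U\subseteq(0,1)^m$ is an open box, then by naturality $\beta(\varphi\iota_U)$ is the class of $\psi\iota_{U\times(0,1)}$. This equals $\beta(\varphi)$ by Lemma~\ref{Lemma-Reparametrisation}. Hence homomorphisms which agree over $U$ have the same image under $\beta$. We obtain a map
\[
\beta\colon\Conc^m(R,Q)\to\Conc^{m+1}(A,Q),
\]
natural with respect to morphisms of short exact sequences.

\begin{theorem}\label{Theorem-Yoneda}
For all separable $C^*$-algebras $A$ and $B$ and all $n\geq2$, taking staircases is a bijection $\Ext^n(A,B)\cong\Yext^n(A,B)$.
\end{theorem}
\begin{proof}
Surjectivity is Proposition~\ref{Proposition-Surjective}. Given a Yoneda extension, take the Busby invariant of its first piece, an element of $\Conc^0(R_1,Q)$, and apply the connecting maps of the other $d$ pieces. By naturality the result, in $\Conc^d(A,Q)$, depends only on the equivalence class of the extension.

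We compute it for $\st\cE(\psi)$, using~\ref{Standard-Staircase}. Let $\psi_k$ be the restriction of $\psi$ to
\[
S^{k-1}R_k=C_0((0,1)^{k-1}\times(\tfrac12,1)^{n-k},A).
\]
Then $\psi_1$ is the Busby invariant of the first piece, and $\psi_n=\psi$. For $k<n$, regard $\psi_{k+1}$ as a homomorphism on the suspension of $S^{k-1}R_{k+1}$ in the coordinate $t_k$. The staircase of its standard double extension is exactly the extension which defines $\beta(\psi_k)$. So $\beta(\psi_k)$ is the class of $\psi_{k+1}$, and the invariant of $\st\cE(\psi)$ is the class of $\psi$. By Theorem~\ref{Theorem-Classification}, $\st$ is injective.
\end{proof}

\section{Commutative directions}\label{Section-Commutative}

For a locally compact space $L$ we write $L^*=\beta L\setminus L$ for its Stone--\v Cech remainder, so that $Q(C_0(L))=C(L^*)$. Square brackets denote sets of homotopy classes of maps.

\begin{theorem}\label{Theorem-Commutative}
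Let $Z$ be a compact metrisable space and $L$ a second countable locally compact Hausdorff space. For every $n\geq2$,
\[
\Ext^n(C(Z),C_0(L))\cong[L^*,(\RR^{n-1}\times Z)^+].
\]
\end{theorem}
\begin{proof}
By Gelfand duality, homomorphisms $S^dC(Z)\to C(L^*)$ are continuous maps $L^*\to(\Omega\times Z)^+$. In view of Theorem~\ref{Theorem-Classification} and Lemma~\ref{Lemma-Reparametrisation}, it suffices to show that homotopic maps are concordant. Let $F$ be a homotopy. Since $Z$ is compact, the projection $(\Omega\times Z)^+\to\Omega^+$ is continuous. Apply Lemma~\ref{Lemma-Interpolation} to its composite with $F$. The homomorphisms given by $x\mapsto F(\rho_{l-1}(x),x)$ and $x\mapsto F(\rho_l(x),x)$ then agree over $U_l$.
\end{proof}

\begin{corollary}\label{Corollary-Spheres}
For $n\geq3$ and $q\geq1$,
\[
\Ext^n(\CC,C_0(\RR^{q+1}))\cong\Yext^n(\CC,C_0(\RR^{q+1}))\cong\pi_q(\mathbb{S}^{n-1}).
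\]
\end{corollary}
\begin{proof}
Put $L=\RR^{q+1}$ and $L_r=\{x\in L\mid\|x\|\geq r\}$ for $r\geq1$. The closure of $L_r$ in $\beta L$ is $\beta L_r$, and $L^*$ is the intersection of these compact spaces. As a sphere is a neighbourhood retract of a Euclidean space, $[L^*,\mathbb{S}^d]$ is the colimit of the sets $[\beta L_r,\mathbb{S}^d]$.

By a theorem of Calder and Siegel~\cite{CS}, restriction $[\beta N,F]\to[N,F]$ is bijective for every finite-dimensional normal space $N$ and every connected finite complex $F$ with finite fundamental group. Since $d\geq2$, each set in the colimit is $[L_r,\mathbb{S}^d]=\pi_q(\mathbb{S}^d)$, and the transition maps are bijections.
\end{proof}

For instance, $\Yext^3(\CC,C_0(\RR^4))\cong\pi_3(\mathbb{S}^2)$ is infinite, whereas $\E^3(\CC,C_0(\RR^4))=0$. Some stabilisation of $B$ is thus necessary in the main theorem.

\begin{remark}
The commutative algebras form a Birkhoff subcategory of the category of separable $C^*$-algebras. Write $\langle X\rangle$ for the commutator ideal of $X$. Every character of an ideal $J$ extends to $X$, so $\langle X\rangle\cap J=\langle J\rangle$. The recursive description of centralisation in~\cite{EGVdL} and~\cite[Section~2]{RVdL} then shows, by induction on $n$, that an $n$-fold extension with direction $B$ is centralised by dividing out $\langle B\rangle$. So the extensions with a commutative direction are exactly the higher central extensions relative to this subcategory.
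\end{remark}

\section{The group of concordance classes}\label{Section-Stable}

In this section there is a single suspension coordinate. We show that the rotation arguments and Eilenberg swindles of operator K-theory can be carried out by concordances. The suspension coordinate takes over the role of the homotopy parameter. We write $\overline\psi$ for the composite of $\psi$ with the reversal of this coordinate.

\begin{lemma}\label{Lemma-Rotation}
Let $D$ be a $C^*$-algebra and $\psi\colon SA\to D$ a homomorphism. Suppose that $v_1$, $v_2\in M(D)$ satisfy $v_i^*v_i\psi(x)=\psi(x)$ and $\psi(x)v_1^*v_2\psi(y)=0$ for all $x$, $y\in SA$. Then
\[
v_1\psi v_1^*\approx v_2\psi v_2^*\qquad\text{and}\qquad v_1\psi v_1^*+v_2\overline\psi v_2^*\approx0.
\]
\end{lemma}
\begin{proof}
Identify $(0,1)$ with $\RR$, so that reversal is $t\mapsto-t$. The assumptions imply that
\[
\Psi\colon M_2(SA)\to D\colon(x_{ij})\mapsto\sum_{i,j}v_i\psi(x_{ij})v_j^*
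\]
is a homomorphism. Let $p\colon\RR\to M_2(\CC)$ be a continuous path of projections with $p(t)=\diag(1,0)$ for $t\leq0$ and $p(t)=\diag(0,1)$ for $t\geq1$. Then $f\mapsto\Psi(pf)$ agrees with $v_1\psi v_1^*$ over $(-\infty,0)$ and with $v_2\psi v_2^*$ over $(1,\infty)$.

For the second claim put
\[
H(t)=\begin{pmatrix}t&m(t)\\ m(t)&-t\end{pmatrix},\qquad m(t)=\max(0,1-|t|).
\]
For $|t|\geq1$ this matrix is $\diag(t,-t)$. For $|t|\leq1$ its eigenvalues have absolute value between $1/\sqrt2$ and $1$. Hence the homomorphism $g\otimes a\mapsto\Psi(g(H)\otimes a)$ agrees with $v_1\psi v_1^*+v_2\overline\psi v_2^*$ over $(1,\infty)$ and with $0$ over $(-\frac12,\frac12)$.
\end{proof}

\subsection{Stable concordance}
Let $V_1$, $V_2\in M(D)$ be isometries with orthogonal ranges, and put $\psi\oplus\varphi=V_1\psi V_1^*+V_2\varphi V_2^*$. We call $\psi$, $\psi'\colon SA\to D$ \defn{stably concordant}, and write $\psi\sim\psi'$, if $V_1\psi V_1^*\approx V_1\psi'V_1^*$. Concordance implies stable concordance. We write $[\psi]$ for the stable concordance class of $\psi$.

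\begin{lemma}\label{Lemma-Group}
The stable concordance classes form an abelian group under $\oplus$. Furthermore:
\begin{enumerate}
\item if $v\in M(D)$ and $v^*v\psi=\psi$, then $[v\psi v^*]=[\psi]$;
\item if $e\in M(D)$ is a projection with $e\psi=\psi$ and $e\varphi=0$, then $[\psi+\varphi]=[\psi]+[\varphi]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{Lemma-Rotation} gives $V_1v\psi v^*V_1^*\approx V_2\psi V_2^*\approx V_1\psi V_1^*$, which is (1).

Let $(v_j)$ and $(v_j')$ be two finite families of isometries, each with mutually orthogonal ranges. Applying (1) to $v=\sum_jv_j'v_j^*$ we find
\begin{equation}\label{Independence}
\sum_jv_j\psi_jv_j^*\sim\sum_jv_j'\psi_jv_j'^*.
\end{equation}
If $\psi\sim\psi'$, then adding $\varphi$ to each member of a chain gives
\[
(V_1\psi V_1^*)\oplus\varphi\approx(V_1\psi'V_1^*)\oplus\varphi.
\]
So $\psi\oplus\varphi\sim\psi'\oplus\varphi$ by~\eqref{Independence}. Commutativity and associativity also follow from~\eqref{Independence}. The class of $0$ is neutral by (1), and $[\overline\psi]$ is inverse to $[\psi]$ by Lemma~\ref{Lemma-Rotation}.

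For (2), apply (1) to $\psi+\varphi$ and the isometry $V_1e+V_2(1-e)$.
\end{proof}

For stable $B$ we use this with $D=Q$ and the isometries of~\ref{E-theory}. Infinite sums like the one in the next proof are also used in~\cite{MT}.

\begin{lemma}\label{Lemma-Swindle}
If $B$ is stable and $\lambda\colon SA\to Q$ is asymptotically split, then $[\lambda]=0$.
\end{lemma}
\begin{proof}
Let $(\pi_s)$ be an asymptotic homomorphism with $q\pi_s=\lambda$. By uniform continuity on compact intervals, there is a sequence $s_k\to\infty$ such that $\pi_{s_{k+1}}(x)-\pi_{s_k}(x)$ tends to zero for all $x$ in a countable dense subset of $SA$. Choose isometries $v_1,v_2,\dots$ in $M(B)$ with $\sum_kv_kv_k^*=1$ strictly, and put
\[
\Lambda(x)=q\Bigl(\sum_{k\geq1}v_k\pi_{s_k}(x)v_k^*\Bigr),\qquad\Lambda'(x)=q\Bigl(\sum_{k\geq1}v_k\pi_{s_{k+1}}(x)v_k^*\Bigr).
\]
If $b_k\in B$ and $b_k\to0$, then $\sum_kv_kb_kv_k^*\in B$. This applies to the elements $\pi_{s_k}(xy)-\pi_{s_k}(x)\pi_{s_k}(y)$ and to their analogues for the other operations. So $\Lambda$ and $\Lambda'$ are homomorphisms. For the same reason they coincide on a dense set, hence everywhere.

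With the isometry $w=\sum_kv_{k+1}v_k^*$ we have $\Lambda=v_1\lambda v_1^*+w\Lambda'w^*$. Lemma~\ref{Lemma-Group} gives $[\Lambda]=[\lambda]+[\Lambda]$, so that $[\lambda]=0$.
\end{proof}

It remains to pass from stable concordance to concordance. The difficulty is that $\psi$ may leave no room in $Q$ for an orthogonal copy of itself. We first compress $\psi$ into half of the interval, and then find the room in the other half.

\begin{lemma}\label{Lemma-Room}
Let $\psi\colon SA\to Q$ be a homomorphism, and let $w_1$, $w_2\in Q$ be isometries with orthogonal ranges which commute with $\psi(SA)$. Then $\psi\approx w_1\psi w_1^*$.
\end{lemma}
\begin{proof}
Put $p=w_1w_1^*$ and $e=1-p$, and write $\psi_-=\psi\iota_{(0,1/2)}$ and $\psi_+=\psi\iota_{(1/2,1)}$. Applying Lemma~\ref{Lemma-Reparametrisation} in the orthogonal subalgebras $pQp$ and $eQe$, we obtain
\[
\psi=p\psi+e\psi\approx p\psi_-+e\psi\approx p\psi_-+e\psi_+.
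\]
Let $D$ be the closed linear span of $C^*(w_1,w_2)\psi_+(SA)$. It is a subalgebra of $Q$, orthogonal to the image of $p\psi_-$, on which $w_1$ and $w_2$ act as multipliers. We use Lemma~\ref{Lemma-Group} in $D$, with $V_i=w_i$. The equality $\psi_+=e\psi_++w_1\psi_+w_1^*$ gives $[\psi_+]=[e\psi_+]+[\psi_+]$. Hence $[e\psi_+]=0$, which means that $w_1e\psi_+w_1^*\approx0$ in $D$. Since $ew_1=0$, Lemma~\ref{Lemma-Rotation} with $v_1=1$ and $v_2=w_1$ gives $e\psi_+\approx w_1e\psi_+w_1^*$ in $D$.

Thus $e\psi_+\approx0$ in $D$. Adding $p\psi_-$ to each member of the chain, we find
\[
\psi\approx p\psi_-\approx p\psi=w_1\psi w_1^*.\qedhere
\]
\end{proof}

\begin{proposition}\label{Proposition-Ample}
If $B$ is ample, then $\psi\approx V_1\psi V_1^*$ for every $\psi\colon SA\to Q$. Hence stable concordance and concordance coincide.
\end{proposition}
\begin{proof}
Suppose that $B\cong B\otimes\Oinf\otimes\K$. By (Q3) there are isometries $w_1$, $w_2\in Q$ with orthogonal ranges which commute with the $C^*$-algebra generated by $\psi(SA)$ and~$V_1$. Then
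\[
\psi\approx w_1\psi w_1^*\approx w_2V_1\psi V_1^*w_2^*\approx V_1\psi V_1^*.
\]
The middle step is Lemma~\ref{Lemma-Rotation}, and the outer steps are Lemma~\ref{Lemma-Room}.

Now suppose that $B=\K$, and take $\psi_\pm$ as in the previous proof. If $\psi_+=0$, then both $\psi$ and $V_1\psi V_1^*$ agree with $0$ over $(\frac12,1)$. Otherwise, lift a non-zero positive element of $\psi_+(SA)$ to a positive operator $h$. As $h$ is not compact, its spectral projection $p$ for some interval $[\varepsilon,\infty)$ with $\varepsilon>0$ has infinite rank. Since $p$ is a multiple of $h$, we have $\psi_-(SA)q(p)=0$.

Choose an infinite orthonormal sequence whose terms lie alternately in the ranges of $p$ and of $V_2$. This gives isometries $w_1$ and $w_2$ with $pw_1=w_1$, $w_1^*w_2=0$ and $w_2^*V_1=0$. Lemma~\ref{Lemma-Reparametrisation} and three applications of Lemma~\ref{Lemma-Rotation} now yield
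\[
\psi\approx\psi_-\approx w_1\psi_-w_1^*\approx w_2\psi_-w_2^*\approx V_1\psi_-V_1^*\approx V_1\psi V_1^*.\qedhere
\]
\end{proof}

\section{Bivariant K-theory classifies higher extensions}\label{Section-Main}

Composing Busby invariants with the corner embedding $Q\to M_2(Q)=Q(M_2(B))$ defines a map $\Ext^n(A,B)\to\Ext^n(A,M_2(B))$. We can now state the main result.

\begin{theorem}\label{Main-Theorem}
Let $A$ and $B$ be separable $C^*$-algebras and let $n\geq2$.
\begin{enumerate}
\item If $B\cong\K$ or $B\cong B\otimes\Oinf\otimes\K$, then both maps
\[
\Ext^n(A,B)\xrightarrow{\ \st\ }\Yext^n(A,B)\xrightarrow{\ \delta\ }\E^n(A,B)
\]
are bijections.
\item For any stable $B$, the map $\st$ is bijective and $\delta$ is surjective. Two classes in $\Ext^n(A,B)$ have the same image in $\E^n(A,B)$ if and only if they have the same image in $\Ext^n(A,M_2(B))$.
\end{enumerate}
\end{theorem}
\begin{proof}
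By Theorems~\ref{Theorem-Classification} and~\ref{Theorem-Yoneda}, we may identify the first two sets with $\Conc^d(A,Q)$. We evaluate $\delta$ on $\st\cE(\psi)$, using~\ref{Standard-Staircase}. The cone sequences have invertible classes. The class of the first piece is $\partial_\psi\circ Sj$, where $j\colon C_0((\frac12,1)^d,A)\to S^dA$ is the inclusion, and $j$ is a homotopy equivalence. Therefore
\[
\delta(\st\cE(\psi))=\partial_\psi\circ\theta
\]
for an invertible $\theta\in\E(S^nA,S^nA)$ which does not depend on $\psi$. In particular, $\partial_\psi$ is a concordance invariant.

Let $B$ be stable. As $d\geq1$, we may write $S^dA=SA'$ and apply Theorem~\ref{Theorem-MT} and Section~\ref{Section-Stable} to $A'=S^{d-1}A$. Theorem~\ref{Theorem-MT} shows that $\delta$ is surjective.

Suppose that $\partial_\psi=\partial_{\psi'}$. Then $\psi\oplus\lambda$ and $\psi'\oplus\lambda$ are unitarily equivalent for some asymptotically split $\lambda$. By Lemmas~\ref{Lemma-Group} and~\ref{Lemma-Swindle},
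\[
[\psi]=[\psi\oplus\lambda]=[\psi'\oplus\lambda]=[\psi'].
\]
Thus $V_1\psi V_1^*\approx V_1\psi'V_1^*$, first in $\Conc^1(A',Q)$ and hence also in $\Conc^d(A,Q)$. Conversely, this last relation implies $\partial_\psi=\partial_{\psi\oplus0}=\partial_{\psi'\oplus0}=\partial_{\psi'}$. The isomorphism $M_2(Q)\cong Q$ determined by $V_1$ and $V_2$ sends $\diag(\psi,0)$ to $V_1\psi V_1^*$, so this proves~(2).

If $B$ is ample, then Proposition~\ref{Proposition-Ample} gives $\psi\approx\psi'$, which proves (1).
\end{proof}

Under these bijections the addition of $\E^n(A,B)$ is induced by $\oplus$, which takes the place of the Baer sum.

\begin{corollary}\label{Corollary-K-theory}
For all separable $A$ and $B$ and all $n\geq2$,
\[
\E^n(A,B)\cong\Ext^n(A,B\otimes\Oinf\otimes\K)\qquad\text{and}\qquad\mathrm{K}_n(B)\cong\Ext^n(\CC,B\otimes\Oinf\otimes\K).
\]
If $A$ is nuclear, then $\Ext^n(A,\K)$ is the K-homology group $\mathrm{K}^n(A)$. If $B$ is ample, then $\Ext^{n+2}(A,B)\cong\Ext^n(A,B)$. The same holds with $\Yext$ in place of $\Ext$.
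\end{corollary}
\begin{proof}
The algebras $\Oinf$ and $\K$ are nuclear and KK-equivalent to $\CC$, so $B$ is E-equivalent to $B\otimes\Oinf\otimes\K$. The latter is ample because $\Oinf\otimes\Oinf\cong\Oinf$. Finally, E-theory is periodic, and it agrees with KK-theory when the first variable is nuclear~\cite{CH,Blackadar}.
\end{proof}

\subsection{Semisplit extensions}
Call an $n$-fold extension \defn{semisplit} if the surjection $X\to A$ of~\ref{Higher-Extensions} has a completely positive contractive section. Let $\Ext^n_{\mathrm{cp}}(A,B)$ be the set of connected components of the full subcategory of semisplit extensions.

A completely positive contraction from a separable algebra $A'$ to $Q$ is \defn{liftable} if it has a completely positive lift to $M(B)$. The lift can then be chosen contractive, and a pointwise limit of liftable maps is liftable~\cite{Arveson}. For stable $B$, Kasparov's theorem~\cite{Kasparov,Blackadar} identifies $\KK^1(A',B)$, naturally in $A'$, with the set of liftable homomorphisms $A'\to Q$ modulo unitary equivalence and addition of homomorphisms which lift to homomorphisms.

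\begin{theorem}\label{Theorem-KK}
If $A$ is separable, $B$ is ample and $n\geq2$, then
\[
\Ext^n_{\mathrm{cp}}(A,B)\cong\KK^n(A,B).
\]
\end{theorem}
\begin{proof}
We first check that Section~\ref{Section-Geometry} restricts to semisplit extensions and liftable homomorphisms. If $\psi$ is liftable, then the extensions in the proof of Lemma~\ref{Lemma-Locality} are semisplit. A section is obtained by lifting $a\mapsto g\otimes a$, where $0\leq g\leq1$ has suitable compact support and equals $1$ on $W$. An extension which receives a morphism from a semisplit one is semisplit, which takes care of $\cE'$ in Proposition~\ref{Proposition-Cylinder}.

Conversely, let $\cE$ be semisplit. A section gives a liftable map $\varphi\colon A\to\tau(Y)$. For any frame $u$ in any $M(P)$ we have $\psi_u(g\otimes a)=g(u)\varphi(a)$. So $\psi_u$ is a pointwise limit of the completely positive contractions
\[
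f\mapsto\sum_lr_l^*\varphi(f(x_l))r_l,\qquad r_l=g_l(u)^{1/2}e\in P.
\]
Here $(g_l)$ runs through ever finer partitions of unity on $\cube$, the point $x_l$ lies in the support of $g_l$, and $e$ runs through an approximate unit of $P$. These maps are liftable, hence so is $\psi_u$.

Every homomorphism in the chains of Lemma~\ref{Lemma-Frames-Compare} comes from a frame. The proof of Theorem~\ref{Theorem-Classification} therefore identifies $\Ext^n_{\mathrm{cp}}(A,B)$ with the set of liftable homomorphisms $S^dA\to Q$ modulo concordance through liftable homomorphisms.

Such a concordance preserves the class in $\KK^1(S^dA,B)\cong\KK^n(A,B)$. Indeed, agreement over a box $U$ gives $\psi\iota_U=\psi'\iota_U$, and $\iota_U$ is homotopic to the identity. By Kasparov's theorem we obtain a surjection $\Ext^n_{\mathrm{cp}}(A,B)\to\KK^n(A,B)$.

For injectivity, consider the chains constructed in Lemmas~\ref{Lemma-Reparametrisation}, \ref{Lemma-Rotation}, \ref{Lemma-Group} and~\ref{Lemma-Room} and in Proposition~\ref{Proposition-Ample}. Each of their members is a finite sum of maps
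\[
x\mapsto\sum_{i,j}v_i\,\psi(\alpha(x)_{ij})\,v_j^*,
\]
where $\psi$ is one of the given homomorphisms, $\alpha$ is a homomorphism to a matrix algebra over its domain, and $v_i\in Q$. So they are liftable whenever the given homomorphisms are. If $\lambda$ lifts to a homomorphism, then so does the homomorphism $\Lambda$ of Lemma~\ref{Lemma-Swindle}, since we may take $\pi_s$ constant. The proof of injectivity in Theorem~\ref{Main-Theorem} now applies, with Kasparov's theorem in place of Theorem~\ref{Theorem-MT}.
\end{proof}

\end{document}
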